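\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}

\def\OO{\mathscr{O}}
\def\EE{\mathscr{E}}
\def\FF{\mathscr{F}}
\def\GG{\mathscr{G}}
\def\PP{\mathbb{P}}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\ba{\mathbf{a}}
\def\br{\mathbf{r}}
\def\bs{\mathbf{s}}
\def\bh{\mathbf{h}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\title{An Index Theorem for General Hypersurfaces in Products of Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a product of any number of projective spaces and let $X\subset Y$ be a very general hypersurface, with equation $\sigma=0$. We prove that, for every sufficiently large multidegree, the line bundles on $X$ coming from $Y$ satisfy an index theorem like the one for abelian varieties. If $L$ is nondegenerate of index $q$, then the high powers of $L$ have cohomology only in degree $q$; moreover $H^j(L)=0$ for $j<q$ and $H^j(\omega_X\otimes L)=0$ for $j>q$. It follows that multiplication by $\sigma$ on the cohomology of $Y$ has maximal rank outside a strip whose width is the canonical class of $X$. It also follows that $X$ is asymptotically pure, and that its nef and pseudoeffective cones both equal the hyperbolicity cone of its intersection form. The asymptotic statements are also proved for complete intersections of any codimension in a product of lines.
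\end{abstract}

\section{Introduction.}
A symmetric tensor can act on other symmetric tensors by multiplying or by contracting, and each of the two operations has maximal rank. Little is known about what happens when they are combined. Let $V$ and $W$ be vector spaces of dimensions $m+1$ and $n+1$. Giuffrida, Maggioni and Re \cite{gmr} asked the following question, and answered it affirmatively for $m=n=1$.

\begin{prob}\label{prob:1}
For a general $\sigma\in S^aV\otimes S^bW$ and for $r\geq0$, $t\geq b$, does the multiplication and contraction map
\begin{equation}\label{eq:contract}
\sigma:S^rV\otimes S^tW^*\to S^{r+a}V\otimes S^{t-b}W^*
\end{equation}
have maximal rank?
\end{prob}

The same question makes sense for any number of vector spaces, and it is best stated geometrically. Let $Y=\PP^{n_1}\times\cdots\times\PP^{n_\ell}$ with $\ell\geq2$.

\begin{prob}\label{prob:2}
Let $\sigma$ be a general form of multidegree $\ba=(a_1,\ldots,a_\ell)$. For which $\br\in\Z^\ell$ is the map
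\begin{equation}\label{eq:multip}
\sigma:H^q\OO_Y(\br-\ba)\to H^q\OO_Y(\br)
\end{equation}
injective, and for which is it surjective? Equivalently, what is the cohomology of the line bundles $\OO_X(\br)$ on the hypersurface $X=\{\sigma=0\}$?
\end{prob}

On an abelian variety, Mumford's index theorem \cite[\S16]{mu} says that a line bundle $L$ with nonzero top self-intersection has a single cohomology group. Its degree is the \emph{index} of $L$, that is, the number of positive roots of the polynomial $\lambda\mapsto (L+\lambda H)^{\dim}$, for $H$ ample. We show that the same number governs the cohomology on a very general hypersurface, for every $Y$ and every sufficiently large multidegree (Theorem \ref{thm:main}). A line bundle $L=\OO_X(\br)$ of index $q$ is $q$-ample, and it satisfies the Kodaira-type vanishing
\[
H^j(L)=0\quad(j<q),\qquad\qquad H^j(\omega_X\otimes L)=0\quad(j>q).
\]
This answers Problem \ref{prob:2} except in the strip between the hypersurface $\{L^{\dim X}=0\}$ and its translate by $\omega_X$. It determines all the asymptotic cohomological functions of $X$, and its nef and pseudoeffective cones. The asymptotic results hold also for any number of forms on $(\PP^1)^\ell$ (Theorem \ref{thm:ci}).

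The closest earlier results concern two factors. Call a variety \emph{asymptotically pure} if every class has at most one nonzero asymptotic cohomological function in the sense of K\"uronya \cite{ku}. Burr \cite{bu}, motivated by a conjecture of Bogomolov, proved this property for very general hypersurfaces of bidegree $(a,a)$ in $\PP^n\times\PP^n$. Ottem \cite{ot1} described the cones of divisors of hypersurfaces in $\PP^m\times\PP^n$, and considered some examples with more factors. In particular he computed the nef and pseudoeffective cones for very general hypersurfaces of bidegree $(a,b)\geq(n+1,2)$ in $\PP^1\times\PP^n$. That the nef cone of an ample hypersurface can exceed the ambient one goes back to \cite{hlw}. For two factors the critical locus $\{L^{\dim X}=0\}$ is a union of rational lines. For three or more it is curved and most of its rays are irrational, so that the problem resembles Nagata's conjecture. As in that conjecture, a result for one multidegree passes to its multiples, and the difficulty is to reach all large multidegrees.

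The proof has three steps. A Frobenius argument with generic coefficients reduces the exact vanishing to the asymptotic one; the use of such coefficients in characteristic $p$ is in the spirit of \cite{pp}. Next, for suitably divisible multidegrees, we construct hypersurfaces covered by bundles over abelian varieties. For $\PP^1\times\PP^n$ this is Ottem's construction, which in turn was inspired by an example of Mumford. Finally we remove the divisibility by degenerating each factor along a triangulation whose simplices are dilated by coprime integers. Gluing positivity along a degeneration is a familiar idea for ample classes, see \cite{bi}.

We do not decide Problem \ref{prob:2} inside the strip. For $t=b$, Problem \ref{prob:1} is already a case of Fr\"oberg's conjecture \cite{fr}. For two factors, however, we show that the threshold predicted by maximal rank is asymptotically correct (Corollary \ref{cor:threshold}).

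\section{Problem \ref{prob:2} and the index. Notations and first reductions.}
The ground field $\Bbbk$ is algebraically closed, of any characteristic. It is assumed uncountable when we speak of very general varieties. A \emph{generic} form is one whose coefficients are independent indeterminates. We write $\one=(1,\ldots,1)$.

Let $X\subset Y$ be a nonempty complete intersection of $c$ forms, whose multidegrees $\ba_1,\ldots,\ba_c\in\N^\ell$ are the rows of a matrix $A$. Set $N=\dim X$. The top self-intersection of $\OO_X(\br)$ is a positive constant times
\[
P_A(\br)=\partial_{\ba_1}\cdots\partial_{\ba_c}\,(r_1^{n_1}\cdots r_\ell^{n_\ell}),
\]
where $\partial_\ba$ is the derivative in the direction $\ba$. Such derivatives preserve hyperbolicity \cite{ga}. Thus, if $\bh$ has positive entries and $\br\in\R^\ell$, the polynomial $\lambda\mapsto P_A(\br+\lambda\bh)$ has degree $N$ and only real roots.

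We call $\br$, or $\OO_X(\br)$, \emph{nondegenerate} if $P_A(\br)\neq0$. Its \emph{index} $\ind(\br)=\ind_A(\br)$ is then the number of positive roots, counted with multiplicity. By continuity the index does not depend on $\bh$ and is locally constant on $\{P_A\neq0\}$. Clearly $\ind(-\br)=N-\ind(\br)$.

For a hypersurface of multidegree $\ba\geq\one$ the index is easy to compute. Put $q(\br)=\sum_{r_i<0}n_i$. We have
\[
P_\ba(\br+\lambda\one)=\prod_i(r_i+\lambda)^{n_i}\cdot\sum_i\frac{n_ia_i}{r_i+\lambda},
\]
and the last sum decreases between its poles. Hence, if no $r_i$ is zero,
\begin{equation}\label{eq:index}
\ind(\br)=\begin{cases} q(\br)&\text{if }\sum_i n_ia_i/r_i>0,\\ q(\br)-1&\text{if }\sum_i n_ia_i/r_i<0.\end{cases}
\end{equation}
If $\br$ is nondegenerate and $r_i=0$, then $n_i=1$ and the other entries are nonzero. Increasing $r_i$ slightly shows that $\ind(\br)=q(\br)$ in this case.

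A line bundle $L$ on a projective scheme is \emph{$q$-ample} \cite{to} if for every coherent sheaf $\FF$ one has $H^j(\FF\otimes L^k)=0$ for all $j>q$ and $k\gg0$. Thus $0$-ample means ample.

\begin{thm}\label{thm:main}
There is an integer $a_0=a_0(n_1,\ldots,n_\ell)$ with the following property. Let $X\subset Y$ be a very general hypersurface of multidegree $\ba$, with all $a_i\geq a_0$, and let $L=\OO_X(\br)$ be nondegenerate of index $q$. Then:
\begin{enumerate}
\item[1)] $L$ is $q$-ample, and $H^j(L^k)=0$ for all $j\neq q$ and $k\gg0$;
\item[2)] $H^j(L)=0$ for $j<q$, and $H^j(\omega_X\otimes L)=0$ for $j>q$.
\end{enumerate}
For $\ell=2$ it is enough that $a_1>n_2$ and $a_2>n_1$.
\end{thm}

The bound $a_0$ given by the proof is effective, and we have not tried to make it small. Write $\omega_X=\OO_X(\kappa)$, so that $\kappa_i=a_i-n_i-1$. The sequence
\begin{equation}\label{eq:seq}
0\to\OO_Y(\br-\ba)\stackrel{\sigma}{\to}\OO_Y(\br)\to\OO_X(\br)\to0,
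\end{equation}
together with (\ref{eq:index}) and semicontinuity, gives at once the following.

\begin{cor}\label{cor:rank}
Let $\ba$ be as in Theorem \ref{thm:main} and let $\sigma$ be general. The map (\ref{eq:multip}) is injective if $\ind(\br)\geq q$ and surjective if $\ind(\br-\kappa)<q$. In particular, for $a>n$ and $b>m$, the map (\ref{eq:contract}) is
\begin{align*}
&\text{injective if }\quad ma(t-b+n+1)>nb(r+a),\\
&\text{surjective if }\quad mat<nb(r+m+1).
\end{align*}
\end{cor}

\begin{rmk}{\rm
Some lower bound on the degrees is needed. A general form of bidegree $(1,1)$ on $\PP^1\times\PP^2$ is $x_0y_0+x_1y_1$ in suitable coordinates. It defines the blow-up of a point in the plane, where 1) fails. For $r=0$ and $t=2$ the map (\ref{eq:contract}) is a square matrix of order $6$ which kills $(y_2^*)^2$.}
\end{rmk}

\subsection{Partially ample line bundles}
The next facts are standard, see \cite{to} and \cite[\S2]{ot2}. We recall the proofs, since they are needed in every characteristic.

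\begin{lm}\label{lm:qample}
Let $L$ and $H$ be line bundles on a projective scheme $X$ over a field, with $H$ ample.
\begin{enumerate}
\item[1)] $L$ is $q$-ample if and only if, for every $e\geq0$, one has $H^j(L^k\otimes H^{-e})=0$ for $j>q$ and $k\gg0$. Hence $q$-ampleness is unaffected by field extensions. In a flat projective family over an integral base it passes from any fibre to the generic fibre, and from the generic fibre to the very general one.
\item[2)] $L$ is $q$-ample if and only if some positive power of $L$ is. In that case $L\otimes H$ is $q$-ample too.
\item[3)] Let $f:Z\to X$ be finite. If $L$ is $q$-ample, so is $f^*L$, and the converse holds when $f$ is surjective. In particular $q$-ampleness can be checked on the reduced irreducible components.
\end{enumerate}
\end{lm}
\begin{proof}
1) Every coherent sheaf is a quotient of a sum of copies of some $H^{-e}$, so one can use descending induction on $j$. The remaining assertions follow by flat base change and semicontinuity.

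2) For the first assertion apply the definition for the power $L^m$ to the sheaves $\FF\otimes L^i$, $0\leq i<m$. For the second we may therefore assume that $H$ is generated by $w$ sections. Their Koszul complex resolves any sheaf $\GG\otimes H^e$ by sums of copies of $\GG\otimes H^{e-1},\ldots,\GG\otimes H^{e-w}$. Take $\GG=\FF\otimes L^k$, with $k$ so large that $\GG\otimes H^{-1},\ldots,\GG\otimes H^{-w}$ have no cohomology above degree $q$. By induction the same is true of $\GG\otimes H^e$ for all $e\geq0$, and in particular for $e=k$.

3) The first assertion follows from the projection formula. For the converse we use noetherian induction on the support of $\FF$. After filtering $\FF$, we may assume that it is a sheaf on an integral subscheme $X'$. Choose an integral $Z'\subset Z$ mapping onto $X'$. For $e$ large there is a map $\OO_{X'}^{\oplus d}\to f_*\OO_{Z'}\otimes H^e$ which is generically an isomorphism. Applying $\mathscr{H}om(-,\FF)$ gives a map $f_*\GG\to\FF^{\oplus d}$, with $\GG$ coherent on $Z'$, whose kernel and cokernel have smaller support. The required vanishing holds for $f_*\GG$, for the kernel and for the cokernel. Hence it holds for the image, and then for $\FF$.
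\end{proof}

\subsection{Reduction to partial ampleness}
We say that $\ba$ is \emph{good} if, over every algebraically closed field, each nondegenerate $\OO_X(\br)$ on the generic hypersurface $X$ of multidegree $\ba$ is $\ind(\br)$-ample.

\begin{prop}\label{prop:frob}
If $\ba$ is good, then the conclusions of Theorem \ref{thm:main} hold for $\ba$.
\end{prop}
\begin{proof}
It suffices to treat the generic hypersurface. The bundle $L$ is $q$-ample and $L^{-1}$ is $(N-q)$-ample, so 1) follows by Serre duality. The two statements in 2) are exchanged by Serre duality, so we prove the first.

Let $j<q$. The bundle $\OO_Y(\bs)$ can have cohomology only in degree $q(\bs)$, and $q\leq q(\br)\leq q(\br-\ba)$. By (\ref{eq:seq}), $H^j(L)$ is the kernel of $\sigma$ on $H^{j+1}\OO_Y(\br-\ba)$. This space is zero unless
\[
j+1=q=q(\br)=q(\br-\ba).
\]
So we assume these equalities, and we must show that (\ref{eq:multip}) is injective. Its matrix has entries in the polynomial ring over $\Z$ generated by the coefficients of $\sigma$. A minor which is nonzero modulo a prime is nonzero, so we may assume that $\Bbbk$ has characteristic $p>0$.

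Write $\sigma=\sum c_\alpha z^\alpha$ and $K=\Bbbk(c_\alpha)$. Put $I=\{i:r_i<0\}$; note that $r_i\geq a_i$ for $i\notin I$. Let $M$ be the $K$-vector space with basis the Laurent monomials $z^\mu$ whose exponents are negative in all variables of the factors $i\in I$, and nonnegative in the other variables. Monomials act on $M$ by multiplication, a product being zero when it leaves this set. For every $k\geq1$, multiplication by $\sigma$ from $M_{k\br-\ba}$ to $M_{k\br}$ is the map $H^q\OO_Y(k\br-\ba)\to H^q\OO_Y(k\br)$. Its kernel is $H^{q-1}(L^k)$.

For $u=\sum u_\mu z^\mu\in M$ set $u^{[p]}=\sum u_\mu^pz^{p\mu}$. Then $(fu)^{[p]}=f^pu^{[p]}$ for every polynomial $f$. Suppose that $0\neq u\in M_{\br-\ba}$ and $\sigma u=0$. The element
\[
u'=\sigma^{p-1}u^{[p]}\in M_{p\br-\ba}
\]
satisfies $\sigma u'=(\sigma u)^{[p]}=0$. We claim that $u'\neq0$.

The coefficients of $u^{[p]}$ lie in $K^p=\Bbbk(c_\alpha^p)$, and the monomials of degree $p-1$ in the $c_\alpha$ are linearly independent over $K^p$. If $u'=0$, the coefficient of $c_\alpha^{p-1}$ gives
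\[
z^{(p-1)\alpha}u^{[p]}=0\qquad\text{for every }\alpha.
\]
Let $z^\mu$ occur in $u$. In a factor $i\in I$ the positive integers $-\mu_v$ add up to $a_i-r_i>a_i$. So there is a monomial $z^\alpha$ of multidegree $\ba$ with $\alpha_v\leq-\mu_v$ for all variables $v$ of these factors. For them $(p-1)\alpha_v+p\mu_v\leq\mu_v<0$. Hence $z^{(p-1)\alpha+p\mu}$ occurs in $z^{(p-1)\alpha}u^{[p]}$, and the claim follows.

Iterating, we find $H^{q-1}(L^{p^e})\neq0$ for all $e$. This contradicts 1).
\end{proof}

It remains to show that all large multidegrees are good.

\subsection{A special class of hypersurfaces}
\begin{prop}\label{prop:special}
Let $d_i>n_i$ and $e_i\geq1$ be integers, and set $a_i=e_i\prod_{j\neq i}d_j$. Then $\ba$ is good.
\end{prop}
\begin{proof}
Let $E$ be an elliptic curve, ordinary if the characteristic is positive. Such a curve has connected \'etale covers of every degree, and these are again ordinary. So we can choose \'etale isogenies
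\[
E_i'\stackrel{\nu_i}{\longrightarrow}E_i\stackrel{\psi_i}{\longrightarrow}E,\qquad \deg\nu_i=n_i,\quad\deg\psi_i=e_i.
\]
Take a line bundle $M_i$ of degree $d_i$ on $E_i'$ and put $\EE_i=\nu_{i*}M_i$. This bundle has rank $n_i$ and degree $d_i$, and $\nu_i^*\EE_i$ is a direct sum of translates of $M_i$. In particular $\EE_i$ is ample. Since $d_i>n_i$, we have $H^1(\EE_i(-x))=0$ for all $x\in E_i$. Hence $\EE_i$ is globally generated and, the base being a curve, $n_i+1$ general sections generate it. They define a finite map $\PP(\EE_i)\to\PP^{n_i}$ of degree $d_i$. Let
\[
f:\textstyle\prod_i\PP(\EE_i)\to Y
\]
be the product of these maps.

Let $\Gamma\subset\prod E_i$ be the kernel of $\sum\psi_i$, and let $B\subset\prod\PP(\EE_i)$ be its preimage. We consider the effective divisor $X_0=f_*B$. Denote by $H_j$ the hyperplane class of the $j$-th factor. The pull-back of $H_j^{n_j}$ to $\PP(\EE_j)$ is the class of $d_j$ points. Once the points in all the factors $j\neq i$ are fixed, $B$ cuts $e_i$ fibres on $\PP(\EE_i)$. Therefore
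\[
X_0\cdot H_i^{n_i-1}\prod_{j\neq i}H_j^{n_j}=e_i\prod_{j\neq i}d_j,
\]
and $X_0$ has multidegree $\ba$.

Let $\pi:B'\to\Gamma'$ be the base change of $B\to\Gamma$ to $\prod E_i'$. The map $B'\to X_0$ is finite and surjective. By Lemma \ref{lm:qample} it is enough to prove the following, for $\br$ nondegenerate and $e\geq0$: if $\bs=k\br-e\one$ with $k\gg0$, then $\OO_{B'}(\bs)$ has cohomology only in degree $\ind(\br)$. For such $k$ the vector $\bs$ is nondegenerate and $\ind(\bs)=\ind(\br)$. Moreover $|s_i|\geq n_i$ whenever $n_i\geq2$.

Now $B'$ is a fibre product of projective bundles, the $i$-th being associated to a sum of line bundles of degree $d_i$ on $E_i'$. So $R^j\pi_*\OO_{B'}(\bs)$ vanishes except for
\[
j=w:=\sum_{s_i<0}(n_i-1).
\]
In that degree it is a direct sum of line bundles numerically equivalent to $\sum s_id_iF_i$, where $F_i$ is the pull-back of a point of $E_i'$.

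The components of $\Gamma'$ are translates of one abelian variety of dimension $\ell-1$. The class $\sum d_iF_i$ is ample on them, and $\Gamma'\cdot\prod_{j\neq i}F_j=n_ie_i$. Hence on each component the top self-intersection of $\sum(s_i+\lambda)d_iF_i$ is a positive multiple of
\[
Q(\lambda)=\sum_in_ia_i\prod_{j\neq i}(s_j+\lambda).
\]
By Mumford's index theorem, our line bundles on $\Gamma'$ have cohomology only in degree $w'$, the number of positive roots of $Q$. Thus $\OO_{B'}(\bs)$ has cohomology only in degree $w+w'$. Since
\[
P_\ba(\bs+\lambda\one)=Q(\lambda)\prod_i(s_i+\lambda)^{n_i-1},
\]
we have $w+w'=\ind(\bs)$.
\end{proof}

For $\ell=2$ take $e_1=e_2=1$, $d_1=a_2$ and $d_2=a_1$. This proves the last sentence of Theorem \ref{thm:main}. For $\ell\geq3$ the proposition reaches only multidegrees whose entries have common factors in pairs. On $(\PP^1)^\ell$, the simplest of the divisors $X_0$ is supported on the zero set of Semaev's summation polynomial \cite{se}.

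\section{Completion of the proof of Theorem \ref{thm:main}.}
We shall change one entry of the multidegree at a time. For this we need a combinatorial result. Let $a\Delta$ be the simplex $\{u\in\R_{\geq0}^{n+1}:\sum u_j=a\}$.

\begin{lm}\label{lm:triang}
Let $m_0,\ldots,m_n$ be pairwise coprime positive integers. For every sufficiently large $a$, the simplex $a\Delta$ has a regular lattice triangulation in which each maximal simplex is a translate of $m_iT'$, for some $i$ and some lattice simplex $T'$.
\end{lm}
\begin{proof}
Let $F\subset\{0,\ldots,n\}$ be nonempty. For $j\in F$ put $m_{F,j}=\prod_{i\in F\setminus\{j\}}m_i$. For fixed $F$ these integers have no common factor. Hence every large $a$ can be written as
\[
a=\sum_{j\in F}x_{F,j}\,m_{F,j}
\]
with integers $x_{F,j}\geq1$. Let $v_F$ be the lattice point whose $j$-th coordinate is $x_{F,j}m_{F,j}$ for $j\in F$ and zero otherwise. It lies in the relative interior of the face of $a\Delta$ indexed by $F$. If $i\in F$, all coordinates of $v_F$ other than the $i$-th are divisible by $m_i$. Since the coordinates add up to $a$, this gives
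\begin{equation}\label{eq:congr}
v_F\equiv v_{\{i\}}\pmod{m_i}\qquad\text{for all }i\in F.
\end{equation}
Take the barycentric subdivision of $a\Delta$, using the points $v_F$ in place of the barycentres. It is obtained by a sequence of star subdivisions, so it is regular \cite[\S11.1]{cls}. A maximal simplex has vertices $v_{F_0},\ldots,v_{F_n}$, where $\{i\}=F_0\subset\cdots\subset F_n$. By (\ref{eq:congr}) these are all congruent modulo $m_i$.
\end{proof}

\subsection{Degenerating one factor}
Write $Y=\PP^n\times Y'$ and, accordingly, $\br=(r_1,\br')$.

\begin{prop}\label{prop:glue}
Let $m_0,\ldots,m_n$ and $a$ be as in Lemma \ref{lm:triang}. If $(m_i,\ba')$ is good for every $i$, then $(a,\ba')$ is good.
\end{prop}
\begin{proof}
We use the toric degeneration attached to the triangulation. Choose a convex function $w$ on $\R_{\geq0}^{n+1}$, integral at lattice points, whose domains of linearity are the cones over the maximal simplices $T$. Consider the $\Bbbk[\tau]$-algebra
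\[
R=\bigoplus_{u\in\N^{n+1},\ a\,\mid\,\sum u_j}\Bbbk[\tau]\,\tau^{w(u)}z^u,
\]
graded by $\frac1a\sum u_j$. The scheme $\mathcal{Y}=\Proj R$ is flat over $\A^1$. Every monomial generator of positive degree has a power which is a product of generators of degree one. So $\mathcal{H}=\OO_{\mathcal{Y}}(1)$ is an ample line bundle.

The fibres over $\tau\neq0$ are $(\PP^n,\OO(a))$. The fibre over $0$ is reduced, and its components are the toric varieties $Y_T$. The restriction $H_T$ of $\mathcal{H}$ to $Y_T$ is the line bundle with polytope $T$. The section $\tau^{w(u)}z^u$ of degree one restricts on $Y_T$ to the corresponding monomial if $u\in T$, and to zero otherwise.

Let $y^\beta$ run through the monomials of multidegree $\ba'$ on $Y'$. With indeterminates $c_{u\beta}$, the section
\[
\sum c_{u\beta}\,\tau^{w(u)}z^uy^\beta\qquad\text{of }\ \mathcal{H}\boxtimes\OO_{Y'}(\ba')
\]
defines a flat family of hypersurfaces $\mathcal{X}$ over the affine line over $\Bbbk(c_{u\beta})$. Up to a field extension, its generic fibre is the generic hypersurface $X$ of multidegree $(a,\ba')$. Its special fibre is the union of the generic members $X_T$ of the linear systems $|H_T\boxtimes\OO_{Y'}(\ba')|$.

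Let $\br$ be nondegenerate of index $q$ for $(a,\ba')$. The line bundle
\[
\mathcal{L}=\mathcal{H}^{r_1}\boxtimes\OO_{Y'}(a\br')
\]
restricts to $\OO_X(a\br)$ on the generic fibre. By Lemma \ref{lm:qample} it is enough to show that $\mathcal{L}$ is $q$-ample on each $X_T$.

Let $T$ be a translate of $m_iT'$. The monomials at the vertices of $T'$ define a finite surjective map $Y_T\to\PP^n$, under which $\OO(m_i)$ pulls back to $H_T$. For the induced map $g:Y_T\times Y'\to Y$ we have
\[
\mathcal{L}|_{Y_T\times Y'}=g^*\OO_Y(m_ir_1,a\br').
\]
From the definition of $P$ one sees that the polynomial $m^{-n}P_{(m,\ba')}(mx,\mathbf{y})$ does not depend on $m$. Therefore the index of $(m_ir_1,a\br')$ for the multidegree $(m_i,\ba')$ equals the index of $(ar_1,a\br')$ for the multidegree $(a,\ba')$, which is $q$.

By hypothesis, then, $\OO_Y(m_ir_1,a\br')$ is $q$-ample on the generic hypersurface of multidegree $(m_i,\ba')$. The preimage of this hypersurface under $g$ is a member of $|H_T\boxtimes\OO_{Y'}(\ba')|$ on which $\mathcal{L}$ is $q$-ample. Hence $\mathcal{L}$ is $q$-ample on the generic member $X_T$.
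\end{proof}

The lower bound on $a$ depends only on $m_0,\ldots,m_n$, and not on $\ba'$. This allows us to treat the factors in turn.

\begin{proof}[Conclusion of the proof.]
We prove the following by induction on $h=0,\ldots,\ell$.

\vskip1mm\noindent
{\em Claim: for every integer $D\geq1$ there are positive integers $b$ and $M$, with $M$ prime to $D$, such that $\ba$ is good whenever $a_i\geq b$ for all $i\leq h$ and $M\mid a_i$ for all $i>h$.}
\vskip1mm

For $h=0$ choose $d>\max n_i$ prime to $D$. Proposition \ref{prop:special}, with all $d_i=d$, shows that $M=d^{\ell-1}$ works.

Assume the claim for some $h<\ell$ and put $n=n_{h+1}$. Applying it $n+1$ times, we get integers $M_0,\ldots,M_n$ which are pairwise coprime and prime to $D$, together with a common bound $b$. Let $M=M_0\cdots M_n$. Fix the entries $a_i\geq b$ for $i\leq h$, and fix positive multiples $a_i$ of $M$ for $i>h+1$. The multidegree is then good when $a_{h+1}$ is any one of $M_0,\ldots,M_n$. By Proposition \ref{prop:glue} it is good for all $a_{h+1}$ beyond a bound depending only on these numbers. After enlarging $b$, this is the claim for $h+1$.

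For $h=\ell$ the claim says that all large multidegrees are good. Theorem \ref{thm:main} follows from Proposition \ref{prop:frob}.
\end{proof}

\begin{rmk}{\rm
Part 1) of Theorem \ref{thm:main} holds in any product $Y_1\times\cdots\times Y_\ell$ of smooth projective varieties, for the classes spanned by ample globally generated bundles $H_i$ on the $Y_i$. It suffices to choose finite maps $Y_i\to\PP^{\dim Y_i}$ given by sections of $H_i$, and to apply Lemma \ref{lm:qample}.}
\end{rmk}

\section{Complete intersections in products of lines.}
When a line degenerates to two lines, the degree of a line bundle can be divided between them at will. This freedom allows us to separate the equations of a complete intersection. Let $a_0$ be a bound in Theorem \ref{thm:main} which is valid for all products of at most $\ell$ lines.

\begin{thm}\label{thm:ci}
Let $X\subset(\PP^1)^\ell$ be a nonempty very general complete intersection, of any codimension. Assume that every entry of its matrix of degrees $A$ is either zero or at least $a_0$. If $L=\OO_X(\br)$ is nondegenerate of index $q$, then $L$ is $q$-ample, and $H^j(L^k)=0$ for all $j\neq q$ and $k\gg0$.
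\end{thm}
\begin{proof}
As before, it suffices to prove $q$-ampleness for generic $X$. By Lemma \ref{lm:qample} this makes sense for rational $\br$. We use induction on $\ell$ and, for fixed $\ell$, on the number of nonzero entries of $A$. The cases $N=0$ and $X=\PP^1$ are clear.

If no column of $A$ has two nonzero entries, then $X$ is a product of lines and of generic hypersurfaces in disjoint sets of factors. The polynomial $P_A$ is the product of the corresponding polynomials, so the indices add. We conclude by Theorem \ref{thm:main}, the K\"unneth formula and Lemma \ref{lm:qample}.1).

So we assume that the first column has at least two nonzero entries. Let $\hat A$ be the matrix obtained by deleting that column, and write $\br=(r_1,\br')$. Then
\begin{equation}\label{eq:linear}
P_A(\br)=r_1P_{\hat A}(\br')+S(\br'),
\end{equation}
where $S$ depends linearly on the first column of $A$.

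\vskip1mm\noindent
{\em Case 1: $P_{\hat A}$ is identically zero.} The coefficients of $P_{\hat A}$ are the permanents of the $c\times c$ submatrices of $\hat A$. By Hall's theorem there is a set $J$ of rows whose nonzero entries in $\hat A$ occupy fewer than $|J|$ columns. Since $P_A\neq0$, their nonzero entries in $A$ occupy exactly $|J|$ columns. The equations in $J$ thus cut a nonempty finite subscheme of the product of the corresponding $|J|$ lines.

Let $A^-$ be obtained by deleting these rows and columns. Up to nilpotents and a field extension, $X$ is a disjoint union of generic complete intersections with matrix $A^-$. Moreover $P_A$ is a positive multiple of $P_{A^-}$. We conclude by induction on $\ell$.

\vskip1mm\noindent
{\em Case 2: $P_{\hat A}$ is not identically zero.} By Lemma \ref{lm:qample}.2) we may subtract from $\br$ a small rational vector with positive entries. So we may assume that $P_{\hat A}(\br')\neq0$. Put $\theta_A=-S(\br')/P_{\hat A}(\br')$. We claim that
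\begin{equation}\label{eq:jump}
\ind_A(r_1,\br')=\begin{cases}\ind_{\hat A}(\br')&\text{if }r_1>\theta_A,\\ \ind_{\hat A}(\br')+1&\text{if }r_1<\theta_A.\end{cases}
\end{equation}
Indeed the index is constant on each of the two half-lines. Let $r_1\to\pm\infty$. By (\ref{eq:linear}), $N-1$ of the roots of $P_A(\br+\lambda\one)$ tend to the roots of $P_{\hat A}(\br'+\lambda\one)$. The sum of all the roots tends to $\mp\infty$, hence so does the remaining root.

Write the first column of $A$ as a sum of two nonzero columns with disjoint supports. Putting these in place of the first column gives matrices $A_1$ and $A_2$, each with fewer nonzero entries than $A$. By linearity $\theta_A=\theta_{A_1}+\theta_{A_2}$. So we can write $r_1=\rho_1+\rho_2$, with $\rho_i$ rational and with $\rho_i-\theta_{A_i}$ of the same sign as $r_1-\theta_A$. By (\ref{eq:jump}),
\[
\ind_{A_1}(\rho_1,\br')=\ind_{A_2}(\rho_2,\br')=q.
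\]
After clearing denominators we may assume that $\rho_1$, $\rho_2$ and $\br'$ are integral.

Degenerate the first factor to two lines $C_1\cup C_2$, by blowing up the point $x_1=\tau=0$ of $\PP^1\times\A^1$; here $C_2$ is the exceptional curve. The bundle $\OO(u_1+u_2)(-u_2C_2)$ has degree $u_i$ on $C_i$. For $u_1,u_2\geq0$ it is generated by the sections
\[
x_0^{u_1+u_2-j}x_1^j\,\tau^{\max(0,\,u_2-j)},\qquad 0\leq j\leq u_1+u_2,
\]
whose nonzero restrictions to each $C_i$ form a basis of sections.

Using these sections with indeterminate coefficients, we extend the $c$ equations of $X$ over the degeneration, dividing their degrees according to $A_1$ and $A_2$. On $C_i\times(\PP^1)^{\ell-1}$ they cut the generic complete intersection $X_i$ with matrix $A_i$. The special fibre has codimension $c$ and the ambient total space is smooth, so the family is flat near $\tau=0$.

The bundle $L$ extends to a line bundle of multidegree $(\rho_i,\br')$ on $X_i$. By induction it is $q$-ample on $X_1$ and on $X_2$. Hence $L$ is $q$-ample by Lemma \ref{lm:qample}.
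\end{proof}

\section{Cones of divisors and the threshold in Problem \ref{prob:1}.}
Let $\Lambda_A$ be the set of nondegenerate $\br\in\R^\ell$ of index zero. By \cite{ga} it is a convex cone, the \emph{hyperbolicity cone} of $P_A$. It is the component of $\{P_A\neq0\}$ which contains $\one$. Recall that $\hat h^j(L)=\limsup_k N!\,h^j(L^k)/k^N$ extends to a continuous function on $N^1(X)_\R$ \cite{ku}.

\begin{cor}\label{cor:cones}
Let $\Bbbk=\C$. Let $X$ be a very general hypersurface in $Y$, or a very general complete intersection in $(\PP^1)^\ell$, of dimension $N\geq2$ and with all degrees sufficiently large. Then $X$ is asymptotically pure. For every $\xi\in N^1(X)_\R$ one has
\[
\hat h^j(\xi)=\begin{cases}|\xi^N|&\text{if }\xi^N\neq0\text{ and }j=\ind(\xi),\\0&\text{otherwise.}\end{cases}
\]
The nef and pseudoeffective cones of $X$ are both equal to $\overline{\Lambda}_A$.
\end{cor}
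\begin{proof}
We have $\Pic(X)=\Z^\ell$. For $N\geq3$ this is the Grothendieck--Lefschetz theorem. For $N=2$ it is the Noether--Lefschetz theorem of \cite{rs}, which applies to a very general very ample divisor $X$ in a smooth threefold $Z$ when $K_Z+X$ is globally generated.

For nondegenerate rational classes the formula follows from Theorems \ref{thm:main} and \ref{thm:ci} and Riemann--Roch. For the other classes it follows by continuity. The rational classes in $\Lambda_A$ are $0$-ample, that is ample. No class outside $\Lambda_A$ is big, since its volume $\hat h^0$ is zero.
\end{proof}

For example, let $X\subset(\PP^1)^\ell$ be cut by equations all of the same large multidegree $\ba$, with $2\leq N<\ell$. Then $P_A$ is a multiple of the elementary symmetric function $e_N(r_1/a_1,\ldots,r_\ell/a_\ell)$. The nef cone of $X$ is therefore the non-polyhedral cone
\[
e_1\geq0,\ \ldots,\ e_N\geq0
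\]
in the variables $r_i/a_i$, one of the derivative cones of the orthant studied in \cite{re}. For $N=2$ it is round, so the surface $X$, of Picard number $\ell$, has no negative curve.

We finally return to Problem \ref{prob:1}. Put $s=t-b$ and
\[
\alpha=\log(1+a/r),\qquad\beta=\log(1+b/s).
\]
For large $r$ and $s$, the numbers $m\alpha$ and $n\beta$ agree up to a factor $1+o(1)$ with the logarithms of $\dim S^{r+a}V/\dim S^rV$ and $\dim S^tW/\dim S^sW$. So maximal rank predicts a transition from surjectivity to injectivity near $m\alpha=n\beta$.

\begin{cor}\label{cor:threshold}
For every $\varepsilon>0$ there is a constant $C=C(m,n,\varepsilon)$ with the following property. If $a,b,r,s\geq C$ and $\sigma$ is general, then (\ref{eq:contract}) is injective when $m\alpha\geq(1+\varepsilon)n\beta$, and surjective when $n\beta\geq(1+\varepsilon)m\alpha$.
\end{cor}
\begin{proof}
By duality it suffices to prove the first statement. By Corollary \ref{cor:rank} the map is injective if $a>n$, $b>m$ and $m(1-e^{-\alpha})\geq n(e^\beta-1)$. Choose $\eta>0$ so small that this inequality follows from
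\begin{equation}\label{eq:step}
0<\beta\leq2\eta,\qquad m\alpha\geq(1+\varepsilon/2)n\beta.
\end{equation}
This settles the case $\beta\leq\eta$.

If $\beta>\eta$, put $\nu=\lceil\beta/\eta\rceil$. Then $\eta/2<\beta/\nu\leq\eta$ and $\alpha/\nu\geq n\eta/2m$. For $0\leq j\leq\nu$ set
\[
r_j=\lfloor re^{j\alpha/\nu}\rfloor,\qquad t_j=\lfloor se^{(\nu-j)\beta/\nu}\rfloor,
\]
so that $(r_0,t_0)=(r,t)$ and $(r_\nu,t_\nu)=(r+a,t-b)$. The numbers $\log(r_j/r_{j-1})$ and $\log(t_{j-1}/t_j)$ differ from $\alpha/\nu$ and $\beta/\nu$ by $O(1/C)$. For large $C$ they therefore satisfy (\ref{eq:step}), and moreover $r_j-r_{j-1}>n$ and $t_{j-1}-t_j>m$. Hence a general form $\sigma_j$ of bidegree $(r_j-r_{j-1},\,t_{j-1}-t_j)$ gives an injective map
\[
S^{r_{j-1}}V\otimes S^{t_{j-1}}W^*\to S^{r_j}V\otimes S^{t_j}W^*.
\]
So (\ref{eq:contract}) is injective for $\sigma=\sigma_1\cdots\sigma_\nu$, and hence for general $\sigma$.
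\end{proof}

\begin{thebibliography}{99}
\bibitem{bi} P. Biran, {\em Constructing new ample divisors out of old ones}, Duke Math. J. 98 (1999), 113--135.
\bibitem{bu} M. A. Burr, {\em Asymptotic purity for very general hypersurfaces of $\PP^n\times\PP^n$ of bidegree $(k,k)$}, arXiv:1104.0726.
\bibitem{cls} D. Cox, J. Little, H. Schenck, {\em Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.
\bibitem{fr} R. Fr\"oberg, {\em An inequality for Hilbert series of graded algebras}, Math. Scand. 56 (1985), 117--144.
\bibitem{ga} L. G\aa rding, {\em An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.
\bibitem{gmr} S. Giuffrida, R. Maggioni, R. Re, {\em Multiplications of maximal rank in the cohomology of $\PP^1\times\PP^1$}, arXiv:1006.5124.
\bibitem{hlw} B. Hassett, H.-W. Lin, C.-L. Wang, {\em The weak Lefschetz principle is false for ample cones}, Asian J. Math. 6 (2002), 95--100.
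\bibitem{ku} A. K\"uronya, {\em Asymptotic cohomological functions on projective varieties}, Amer. J. Math. 128 (2006), 1475--1519.
\bibitem{mu} D. Mumford, {\em Abelian varieties}, Oxford University Press, 1970.
\bibitem{ot1} J. C. Ottem, {\em Birational geometry of hypersurfaces in products of projective spaces}, Math. Z. 280 (2015), 135--148.
\bibitem{ot2} J. C. Ottem, {\em Ample subvarieties and $q$-ample line bundles}, Adv. Math. 229 (2012), 2868--2887.
\bibitem{pp} S. A. Papadakis, V. Petrotou, {\em The characteristic 2 anisotropicity of simplicial spheres}, arXiv:2012.09815.
\bibitem{rs} G. V. Ravindra, V. Srinivas, {\em The Noether--Lefschetz theorem for the divisor class group}, J. Algebra 322 (2009), 3373--3391.
\bibitem{re} J. Renegar, {\em Hyperbolic programs, and their derivative relaxations}, Found. Comput. Math. 6 (2006), 59--79.
\bibitem{se} I. Semaev, {\em Summation polynomials and the discrete logarithm problem on elliptic curves}, Cryptology ePrint Archive, 2004/031.
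\bibitem{to} B. Totaro, {\em Line bundles with partially vanishing cohomology}, J. Eur. Math. Soc. 15 (2013), 731--754.
\end{thebibliography}
\end{document}
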